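# A short proof of C^{1,γ} regularity for two membranes of different orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli, De Silva and Savin proved that solutions of the two membranes problem are $C^{1,\gamma}$ when the two operators have different orders. We give a short proof with the same hypotheses and conclusion. It uses no Harnack inequality and no decay-of-oscillation argument. A cutoff makes the problem global, and a single blow-up reduces it to an elementary statement about convex functions. In an independent last section we deduce their Hölder estimate for measurable kernels from linear theory.

## 1. Introduction

Write $\delta_h^2u(x)=u(x+h)+u(x-h)-2u(x)$. For $0<s<1$, an *operator of order $2s$* is
$$Lu(x)=\frac12\int_{\mathbb R^n}\delta_h^2u(x)K(h)\,dh,$$
where $K$ is even, locally Lipschitz away from $0$, and
$$\lambda|y|^{-n-2s}\le K(y)\le\Lambda|y|^{-n-2s},\qquad |\nabla K(y)|\le\Lambda|y|^{-n-2s-1}.\tag{1}$$
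For $s=1$ it is $Lu=\operatorname{tr}(AD^2u)$, with $A$ constant and $\lambda I\le A\le\Lambda I$. Put $L^p_s=L^p(\mathbb R^n,(1+|y|)^{-n-2s}dy)$. For $u\in L^1_s$, $Lu$ is the distribution $\zeta\mapsto\int uL\zeta$. Unless stated otherwise, equations and inequalities hold in this sense.

Let $L_i$ have order $2s_i$. The two membranes problem in $B_1$ is
$$u_1\ge u_2,\qquad L_1u_1=f_1-\mu,\qquad L_2u_2=f_2+\mu,\tag{2}$$
where $\mu\ge0$ is a measure vanishing in $\{u_1>u_2\}$. Its viscosity formulation is recalled in Section 4.

**Theorem 1** ([CDS, Theorem 2.3]). *Let $0<s_1<s_2\le1$ and $f_i\in C^{0,1}(B_1)$. Let $u_i\in C(B_1)\cap L^1_{s_i}$ solve (2) in the viscosity or the distributional sense. Then $u_i\in C^{\alpha_i}_{\rm loc}(B_1)$, where*
$$\alpha_1=\max\{1,2s_1\}+\varepsilon_0,\qquad \alpha_2=\alpha_1+2(s_2-s_1),$$
*and*
$$\sum_i\|u_i\|_{C^{\alpha_i}(B_{1/2})}\le C\sum_i\big(\|u_i\|_{L^1_{s_i}}+\|f_i\|_{C^{0,1}(B_1)}\big).$$
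*The constants $\varepsilon_0>0$ and $C$ depend only on $n,\lambda,\Lambda,s_1,s_2$.*

### Previous work

The case of equal second order operators is due to Vergara Caffarelli [VC] and Silvestre [S1]. Certain pairs of fully nonlinear operators of equal order are treated in [CDV, V]. The only proof of Theorem 1 that I know is the one in [CDS]. It has three parts:

* An initial $C^{2s_2-\varepsilon}$ estimate for $u_2$, by compactness and the Harnack inequality for nonlocal extremal operators.
* Three separate iterations for the obstacle problem, giving $C^\varepsilon$, $C^{1+\varepsilon}$ and $C^{2s+\varepsilon}$ regularity at contact points. Each is then combined with interior estimates.
* Schauder estimates, by a Liouville theorem and further compactness arguments.

Sharper results on the obstacle problem have appeared since. See [CRS, FRS] for homogeneous kernels and [RW] for nonhomogeneous ones, all with smooth obstacles. For homogeneous kernels, [RTW] proves local $C^\beta$ estimates with $C^\beta$ obstacles, $\beta<1+s$. These results need more machinery, such as the classification of nontrivial blow-ups and, in [RTW], a nonlocal Bernstein technique.

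### What is new

The contribution is the proof, which rests on four observations.

1. A cutoff of a local solution of the obstacle problem is a global solution, with an error of lower order. The maximum principle can then be applied to its translates.
2. The maximum principle bounds second differences from both sides. The lower bound makes blow-ups convex and gives compactness. The upper bound turns growth at contact points into regularity everywhere.
3. One blow-up handles all exponents at once. It needs a Liouville theorem only at the critical growth $\max\{1,2s\}$, where the proof is elementary.
4. The sum of the two equations holds in distributions. Hence the bootstrap can start from boundedness, and no initial estimate for $u_2$ is needed.

The proof of Theorem 1 (Sections 2–4) quotes no regularity theorem for nonlocal equations or obstacle problems. It also gives the obstacle theorem [CDS, Theorem 2.4], in the Hölder–Zygmund scale. Section 5 reproves [CDS, Theorem 2.2]. The refinements in [CDS] that are special to the fractional Laplacian are not treated here.

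Several ideas are borrowed. Alternating between the membranes, and exploiting the finiteness of $\int wK$ at a contact point, come from [CDS]. Semiconvexity by translation is in [S2]. Convex blow-ups and blow-downs are used in [CRS]. Lemma 3 follows the barrier argument of [CS, CDS]. Lemma 4(a) is a frequency-localized maximum principle in the spirit of [WZ, LZ].

## 2. Linear tools

A *bump* is a nonnegative function in $C_c^\infty(\mathbb R^n)$ with integral $1$.

**Lemma 2 (touching).** *Let $s<1$. Let $0\le z\in L^1_s$ be continuous near $x_0$, with $z(x_0)=0$. If $Lz\le g$ near $x_0$ with $g$ continuous, then*
$$\int z(x_0+y)K(y)\,dy\le g(x_0).$$

*Proof.* Take $x_0=0$ and let $z_t,g_t$ be mollifications. Choose $\epsilon_t\downarrow0$ with $z_t(0)/\epsilon_t\to0$. The function $Z=z_t+\epsilon_t|x|^2/(1+|x|^2)$ has a global minimum at a point $x_t\to0$, and $Z(x_t)\to0$. There
$$\int\big(Z(y)-Z(x_t)\big)K(y-x_t)\,dy=LZ(x_t)\le g_t(x_t)+C\epsilon_t .$$
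The integrand is nonnegative, so Fatou's lemma applies. ∎

This gives the maximum principle for $s<1$:

**(MP)** *Let $v$ be bounded and continuous on $\mathbb R^n$, and $(1-L)v\le0$ in a bounded open set $U$. If $c\ge0$ and $v\le c$ outside $U$, then $v\le c$ everywhere.*

Indeed, otherwise $v$ attains a maximum $M>0$ in $U$, and Lemma 2 with $z=M-v$ and $g=-v$ gives $0\le-M$.

**Lemma 3 (local boundedness).** *Let $\frac12\le r<R<1$, $v\in C(B_1)$ and $\|v\|_{L^1_s}\le N$. If $Lv\ge-N$ in $\{v>N\}\cap B_R$, then $v\le C_{r,R}N$ in $B_r$.*

*Proof.* If $s=1$, then $\max(v,N)+CN|x|^2$ is subharmonic after a linear change of variables, and the mean value inequality applies.

Let $s<1$ and $b=(R^2-|x|^2)^{-n}\ge1$. We bound $M=\sup_{B_R}v/b$. We may assume $M>N$. Then $M$ is attained at a point $x_0$ with $v(x_0)>N$. Put $d=R-|x_0|$, $B=B_{d/2}(x_0)$ and $z=(Mb-v)1_B\ge0$. In $B$ we have $b\ge cd^{-n}$ and $|D^2b|\le Cd^{-n-2}$. Near $x_0$,
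$$Lz\le ML(b1_B)+N+L(v1_{B^c}).$$
The right side is continuous, and at $x_0$ it is at most $C(M+N)d^{-n-2s}$. Apply Lemma 2 and keep only the integral over $|y|<\theta d$, where $\theta<\frac12$:
$$\lambda(\theta d)^{-n-2s}(cM\theta^n-CN)\le C(M+N)d^{-n-2s}.$$
For a small fixed $\theta$ this gives $M\le CN$. ∎

Let $P_j$, $j\ge0$, be the Littlewood–Paley blocks. The Hölder–Zygmund space $\mathcal C^a$, $a\in\mathbb R$, has norm $\|u\|_a=\sup_j2^{ja}\|P_ju\|_\infty$. We write $u\in\mathcal C^a_{\rm loc}$ if $\eta u\in\mathcal C^a$ for all $\eta\in C_c^\infty(B_1)$. We use these textbook facts [T, BCD].

* **(Z1)** Bounded functions lie in $\mathcal C^0$, and bounded Lipschitz functions lie in $\mathcal C^1$. For noninteger $a>0$, $\mathcal C^a$ is the Hölder space $C^a$. For $0<a<2$, $\|u\|_a\simeq\|u\|_\infty+\sup_h|h|^{-a}\|\delta_h^2u\|_\infty$.
* **(Z2)** $\|\eta u\|_a\le C\|\eta\|_{C^4}\|u\|_a$ for $|a|\le3$.
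* **(Z3)** $\|D^kP_ju\|_\infty\le C2^{jk}\|P_ju\|_\infty$. Hence, with $\tau_yu=u(\cdot+y)$, we have $\|\tau_yu-u\|_{a-\theta}\le C\min(|y|,1)^\theta\|u\|_a$ for $0\le\theta\le1$.
* **(Z4)** If $\zeta\in C_c^\infty$ has integral $0$ and $0<r\le1$, then $|\langle g,r^{-n}\zeta((\cdot-x)/r)\rangle|\le C_\zeta r^a\|g\|_a$, locally uniformly in $a\in(-2,1)$. (The $j$-th block contributes at most $C_\zeta\|g\|_a2^{-ja}\min\{2^jr,(2^jr)^{-2}\}$.)

From now on, every membership in a function space comes with a linear estimate. In local statements, the norm on a ball is bounded by the $L^1_s$ norm and the assumed norms on a slightly larger ball. All bootstraps have finitely many steps, so these estimates compose.

**Lemma 4.** *Let $L$ have order $2s\le2$.*

**(a)** *For bounded $u$, $\|(1-L)u\|_{a-2s}\simeq\|u\|_a$. For $a>0$, $1-L$ maps $\mathcal C^a$ onto $\mathcal C^{a-2s}$.*

*In (b) and (c), let $u\in C(B_1)\cap L^1_s$ and $0\le a\le1+2s$.*

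**(b)** *For $\eta\in C_c^\infty(B_1)$, define $R_\eta u$ by*
$$(1-L)(\eta u)=R_\eta u-\eta Lu.\tag{3}$$
*If $u\in\mathcal C^a_{\rm loc}$, then $R_\eta u\in\mathcal C^{\min(a-s,1)}$.*

**(c)** *$u\in\mathcal C^a_{\rm loc}$ if and only if $Lu\in\mathcal C^{a-2s}_{\rm loc}$.*

*Proof.* For $s=1$, (a) is the classical property of $1-\Delta$ after a linear change of variables, and (b) is the product rule. So let $s<1$ in (a) and (b).

(a) For the equivalence it suffices to show $\|(1-L)v\|_\infty\simeq2^{2sj}\|v\|_\infty$ for $v=P_ju$. The upper bound follows from $|\delta_h^2v|\le C\min(1,4^j|h|^2)\|v\|_\infty$.

For the lower bound, replace $v$ by a $C^2_{\rm loc}$ limit of translates of $\pm v$, so that $v(0)=\|v\|_\infty$. This does not increase $\|(1-L)v\|_\infty$. Now
$$(1-L)v(0)=v(0)+\int(v(0)-v(y))K(y)\,dy\ge v(0),$$
which settles $j=0$. For $j\ge1$, fix a Schwartz function $\Theta$ with integral $1$ and Fourier support in a small ball about $0$. Then $\Theta_j=2^{jn}\Theta(2^j\cdot)$ satisfies $\int v\Theta_j=0$ and $|\Theta_j|\le C2^{-2sj}K$. Therefore
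$$v(0)=\int(v(0)-v(y))\Theta_j(y)\,dy\le C2^{-2sj}(1-L)v(0).$$

By the Lévy–Khintchine theorem, $L$ generates a convolution semigroup of probability measures $p_t$. Convolution with the probability measure $G=\int_0^\infty e^{-t}p_t\,dt$ inverts $1-L$ on $C_b^\infty$. For $g\in\mathcal C^{a-2s}$, the bound just proved shows that $u=\sum_jG*P_jg$ converges uniformly and lies in $\mathcal C^a$. It solves $(1-L)u=g$.

(b) Let $\chi\in C_c^\infty(B_1)$ equal $1$ near $\operatorname{supp}\eta$. The contribution of $(1-\chi)u$ to $R_\eta u$ is $\eta\cdot\big(K*((1-\chi)u)\big)$, which is Lipschitz by (1). For $v=\chi u$ we have the product rule
$$L(\eta v)-\eta Lv=vL\eta+\int(\tau_y\eta-\eta)(\tau_yv-v)K(y)\,dy.$$
(It is an algebraic identity for truncated kernels, and passes to the limit in distributions.) By (Z2) and (Z3),
$$\|(\tau_y\eta-\eta)(\tau_yv-v)\|_{a-s}\le C\min(|y|,1)^{1+s}\|v\|_a .$$
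This is integrable against $K$ because $1+s>2s$.

(c) "Only if" follows from (3), (a) and (b). Conversely, let $Lu\in\mathcal C^{a-2s}_{\rm loc}$. The same three facts show that, for $0\le b\le a$, $u\in\mathcal C^b_{\rm loc}$ implies $u\in\mathcal C^{\min(b+s,a)}_{\rm loc}$. Iterate from $b=0$. ∎

## 3. The obstacle problem

In this section $s<1$ and $\beta_0=\max\{1,2s\}$. Note that $\beta_0<1+s$.

If $\rho,\rho'$ are bumps supported in $B_d$ and $|y|\ge2d$, then $L\rho(y)=K*\rho(y)$, and (1) gives
$$L\rho(y)\simeq|y|^{-n-2s},\qquad |L(\rho-\rho')(y)|\le Cd\,|y|^{-n-2s-1}.\tag{4}$$
The class (1) is invariant under $K\mapsto r^{n+2s}K(r\,\cdot)$, and compact under locally uniform convergence away from $0$. Suppose $K_k\to K$ in this sense, $W_k\to W$ locally uniformly, and $|W_k|\le C(1+|y|)^{1+s}$. Then (4) and dominated convergence give
$$\int W_kL_k(\rho-\rho')\to\int WL(\rho-\rho').\tag{5}$$

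**Lemma 5 (Liouville).** *Let $W\ge0$ be convex on $\mathbb R^n$, with $W(0)=0$ and $W\le C(1+|y|)^{\beta_0}$. Suppose that*
$$\int WL(\rho-\rho')\ge0\quad\text{for all bumps }\rho,\rho'\text{ with }\operatorname{supp}\rho\subset\{W>0\}.\tag{6}$$
*Then $W\equiv0$.*

*Proof.* Suppose $W\not\equiv0$. By convexity, $W(Ry)/R$ is nondecreasing in $R>0$.

*Case $2s\ge1$.* Fix a bump $\rho$ supported in $\{W>0\}\cap B_d$ for some $d$. For $R\ge1$, the bump $\rho_R=R^{-n}\rho(\cdot/R)$ is also supported in $\{W>0\}$. By scaling, $|L\rho_R|\le C(R+|y|)^{-n-2s}$. Apply (6) to the pair $(\rho_R,\rho)$ and use (4):
$$\int_{B_{2dR}}WL\rho\le\int_{B_{2dR}}WL\rho_R+CR\int_{B_{2dR}^c}W|y|^{-n-2s-1}\le C,$$
with $C$ independent of $R$. Since $L\rho\simeq|y|^{-n-2s}$ at infinity, $W\in L^1_s$. Dominated convergence now gives $\int WL\rho_R\to0$ as $R\to\infty$. So, by (6) again,
$$0\ge\int WL\rho=\frac12\iint\delta_h^2W(x)\rho(x)K(h)\,dx\,dh.$$
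But $\delta_h^2W\ge0$. Hence at a point $x$ with $\rho(x)>0$ we have $\delta_h^2W(x)=0$ for all $h$, and so $W\le2W(x)$. A bounded convex function is constant. Thus $W\equiv0$, a contradiction.

*Case $2s<1$.* Now $W$ is convex with linear growth, hence Lipschitz. As $R\to\infty$, $W(R\,\cdot)/R$ increases to a nonzero, convex, positively $1$-homogeneous function. By (5), this limit satisfies (6) for some kernel in the class (1). So we may assume that $W$ is $1$-homogeneous.

Choose $h$ with $W(h)>0$, and put $z=\delta_h^2W$. Then $z$ is nonnegative, bounded and continuous, with $z(h)=0$ and $z(0)>0$. Taking $\rho'=\frac12(\tau_h\rho+\tau_{-h}\rho)$ in (6) gives
$$\int zL\rho=\int WL\delta_h^2\rho\le0 .$$
(For the equality, replace $W$ by $\min(W,N)$ and let $N\to\infty$, using dominated convergence.) Thus $Lz\le0$ near $h$. Lemma 2 forces $z\equiv0$, a contradiction. ∎

**Proposition 6.** *There is $\beta_*\in(\beta_0,1+s]$, depending only on $n,s,\lambda,\Lambda$, with the following property. Let $0<\beta\le\beta_*$. Let $w\ge0$ be continuous with compact support, and*
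$$(1-L)w=\nu-g\quad\text{in }\mathbb R^n,$$
*where $g\in\mathcal C^{\beta-2s}$ and $\nu\ge0$ is a measure vanishing in $\{w>0\}$. Then $\|w\|_\beta\le C\|g\|_{\beta-2s}$, with $C=C(n,s,\lambda,\Lambda,\beta)$.*

*Proof.* Let $0<\beta\le1+s$. By Lemma 4(a), $g=(1-L)\phi$ with $\phi\in\mathcal C^\beta$. By homogeneity and (Z1), it suffices to bound $\|w\|_\beta$ for *normalized* solutions, meaning those with
$$\|g\|_{\beta-2s}\le1,\qquad|\phi|\le1,\qquad|\delta_h^2\phi|\le|h|^\beta .$$

**Step 1: the maximum principle.** The function $V=w+\phi$ solves $(1-L)V=\nu$. By (MP) in $\{w>0\}$ we have $V\le1$, so $w\le2$. Define the bounded continuous function
$$m(r)=\max\{w(x+h):\ w(x)=0,\ |h|\le r\}.$$

Apply (MP) to $-\delta_h^2V$ in $\{w>0\}$. In this set $(1-L)(-\delta^2_hV)=-\tau_h\nu-\tau_{-h}\nu\le0$. Outside it $\delta_h^2w\ge0$, so $-\delta_h^2V\le|h|^\beta$.

Next apply (MP) to $\delta_h^2V$ in $\{\tau_hw>0\}\cap\{\tau_{-h}w>0\}$. In this set $(1-L)\delta_h^2V=-2\nu\le0$. Outside it one of $x\pm h$ is a zero of $w$, so $\delta_h^2V\le m(2|h|)+|h|^\beta$.

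Together these give, in all of $\mathbb R^n$,
$$-2|h|^\beta\le\delta_h^2w\le m(2|h|)+2|h|^\beta.\tag{7}$$
By (Z1), it remains to prove the following claim and take $\beta_*=\beta_0+1/k$.

*Claim. There is an integer $k$ with $\beta_0+1/k\le1+s$ such that $m(r)\le kr^\beta$ for all $r>0$, all $0<\beta\le\beta_0+1/k$, all kernels (1) and all normalized solutions.*

**Step 2: blow-up.** Suppose not. For each large $k$, take a counterexample $w_k$ with exponent $\beta_k\le\beta_0+1/k$ and with $m_k(t_k)>kt_k^{\beta_k}$ for some $t_k>0$. Let $r_k$ maximize $m_k(r)/r^{\beta_k}$ on $[t_k,\infty)$, and put $M_k=m_k(r_k)$. Then $kr_k^{\beta_k}<M_k\le2$, so $r_k\to0$. Let $x_k$ be a zero of $w_k$ realizing $m_k(r_k)$, and set
$$W_k(y)=w_k(x_k+r_ky)/M_k .$$
By the choice of $r_k$ and by (7),
$$W_k(0)=0,\qquad\max_{\overline B_1}W_k=1,\qquad0\le W_k\le\max(1,|y|)^{\beta_k},\qquad\delta_h^2W_k\ge-\tfrac2k|h|^{\beta_k}.$$
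For $0<|h|\le1$ the last inequality gives
$$W_k(y+h)-W_k(y)\le\tfrac12\big(W_k(y+2h)-W_k(y)\big)+\tfrac1k .$$
Iterating until the increment has length in $(1,2]$, we get
$$W_k(y+h)-W_k(y)\le|h|\sup_{B_2(y)}W_k+\tfrac2k .$$
So a subsequence converges locally uniformly. The limit $W\ge0$ is convex, with $W(0)=0$, $\max_{\overline B_1}W=1$ and $W\le\max(1,|y|)^{\beta_0}$. We may assume that the kernels of the rescaled operators $L_k$ converge to the kernel of an operator $L$.

We check (6). Let $\rho,\rho'$ be as in (6), and put $\zeta=\rho-\rho'$ and $\zeta_k=r_k^{-n}\zeta((\cdot-x_k)/r_k)$. For large $k$ we have $W_k>0$ on $\operatorname{supp}\rho$, so $\langle\nu_k,\zeta_k\rangle\le0$. Testing the equation for $w_k$ with $\zeta_k$ therefore gives
$$\int W_kL_k\zeta\ge r_k^{2s}\int W_k\zeta+\frac{r_k^{2s}}{M_k}\langle g_k,\zeta_k\rangle .$$
The first term on the right tends to $0$. By (Z4), the second has absolute value at most $C_\zeta r_k^{\beta_k}/M_k\le C_\zeta/k$. By (5), $W$ satisfies (6). This contradicts Lemma 5. ∎

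**Corollary 7.** *Let $0<\beta\le\beta_*$, $\varphi\in\mathcal C^\beta_{\rm loc}$ and $f\in C^{0,1}(B_1)$. Let $u\in C(B_1)\cap L^1_s$ satisfy $u\ge\varphi$ and $Lu=f-\mu$ in $B_1$, where $\mu\ge0$ vanishes in $\{u>\varphi\}$. Then $u\in\mathcal C^\beta_{\rm loc}$.*

*Proof.* Lemma 3 and $u\ge\varphi$ give a local $L^\infty$ estimate for $u$. Suppose $u\in\mathcal C^a_{\rm loc}$ with $0\le a<\beta$, and let $b=\min(a+s,\beta)$. For $0\le\eta\in C_c^\infty(B_1)$ put $w=\eta(u-\varphi)$. By (3),
$$(1-L)w=\eta\mu-g,\qquad g=\eta f-R_\eta u+(1-L)(\eta\varphi).$$
Since $b-2s\le\min(a-s,1)$, Lemma 4 gives $g\in\mathcal C^{b-2s}$. The measure $\eta\mu$ vanishes in $\{w>0\}$, so Proposition 6 gives $w\in\mathcal C^b$. Hence $u\in\mathcal C^b_{\rm loc}$. Iterate from $a=0$. ∎

## 4. Proof of Theorem 1

### Distributional solutions

Let $N$ be the sum on the right of the estimate in Theorem 1. Since $L_2u_2\ge f_2$, Lemma 3 gives $u_2\le CN$ locally. Where $u_1$ exceeds this bound we have $L_1u_1=f_1$, so Lemma 3 also bounds $u_1$ from above. The lower bounds are symmetric. Thus $|u_i|\le CN$ locally.

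Put $\kappa=2(s_2-s_1)>0$, and let $\beta_*$ be given by Proposition 6 for $s=s_1$. Choose $\alpha_1\in(\max\{1,2s_1\},\beta_*]$ so that $\alpha_1$ and $\alpha_2=\alpha_1+\kappa$ are not integers. By (2),
$$L_2u_2=f_1+f_2-L_1u_1 .$$
For $0\le a\le\alpha_1$ we therefore have
$$u_1\in\mathcal C^a_{\rm loc}\ \Longrightarrow\ L_2u_2\in\mathcal C^{a-2s_1}_{\rm loc}\ \Longrightarrow\ u_2\in\mathcal C^{a+\kappa}_{\rm loc}\ \Longrightarrow\ u_1\in\mathcal C^{\min(a+\kappa,\alpha_1)}_{\rm loc}.$$
The first two implications are Lemma 4(c), which applies because $a\le1+2s_1$ and $a+\kappa\le1+2s_2$. The third is Corollary 7 with obstacle $u_2$.

Starting from $a=0$, finitely many rounds give $u_1\in\mathcal C^{\alpha_1}_{\rm loc}$ and $u_2\in\mathcal C^{\alpha_2}_{\rm loc}$, with local norms at most $CN$. By (Z1) this is the assertion.

### Viscosity solutions

Let $u_1\ge u_2$ in $B_1$, and let $E=\{u_1=u_2\}\cap B_1$. Following [CDS, §4.2], the pair is a viscosity subsolution if

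* $L_2u_2\ge f_2$ wherever a $C^2$ function touches $u_2$ from above;
* $L_1u_1+1_EL_2u_2\ge f_1+1_Ef_2$ wherever a $C^2$ function touches $u_1$ from above.

In evaluating these, $u_i$ is replaced by the test function in an arbitrarily small ball. Supersolutions are defined by exchanging the indices, reversing these inequalities and touching from below. A solution is both. We show by the usual sup-convolution argument that a solution satisfies (2) in distributions.

Fix $r<1$, and take $0\le\chi\in C_c^\infty(B_1)$ equal to $1$ near $\overline B_r$. Replace $u_i$ by $\chi u_i$, and $f_i$ by $f_i-L_i((1-\chi)u_i)$, which is continuous near $\overline B_r$. This affects neither notion of solution there. So we may assume that $u_1\ge u_2$ are in $C_c(\mathbb R^n)$. Let
$$v_i(x)=\max_y\big(u_i(y)-|x-y|^2/t\big).$$
These functions are bounded and semiconvex, and tend to $u_i$ uniformly as $t\to0$. Maximizers $y_i$ satisfy $|y_i-x|\le C\sqrt t$ and
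$$u_i(y_i+h)-u_i(y_i)\le v_i(x+h)-v_i(x)\quad\text{for all }h.\tag{8}$$

At almost every $x\in B_r$ both $v_i$ have second order expansions, by Alexandrov's theorem. We may also assume that these expansions coincide if $v_1(x)=v_2(x)$, since almost every point of $\{v_1=v_2\}$ is a density point. By (8), the translated expansion of $v_i$, plus $\epsilon|h|^2$, touches $u_i$ from above at $y_i$. Use this test function, shrink the ball, and let $\epsilon\to0$. By (8) we obtain:

* $L_2v_2(x)\ge f_2(y_2)$.
* If $y_1\notin E$, then $L_1v_1(x)\ge f_1(y_1)$.
* If $y_1\in E$, then $v_1(x)=v_2(x)$ and we can take $y_2=y_1$. The two test functions coincide, so $L_1v_1(x)+L_2v_2(x)\ge(f_1+f_2)(y_1)$.

The distribution $L_iv_i$ dominates its pointwise a.e. value. For $s_i<1$ this follows from Tonelli's theorem, since $\delta_h^2v_i\ge-C_t\min(|h|^2,1)$. For $s_i=1$ it holds because the singular part of $D^2v_i$ is nonnegative. Letting $t\to0$ and then $r\to1$, we get in distributions
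$$L_2u_2\ge f_2\ \text{ and }\ L_1u_1+L_2u_2\ge f_1+f_2\ \text{ in }B_1,\qquad L_1u_1\ge f_1\ \text{ in }B_1\setminus E .$$
The supersolution property gives the three symmetric inequalities. Hence (2) holds with $\mu=f_1-L_1u_1$. This completes the proof of Theorem 1. ∎

## 5. Complement: measurable kernels

This section is independent of the previous ones. Now $s_1,s_2\in(0,1]$ are arbitrary. For $s_i<1$ let
$$\mathcal E_i(u,v)=\frac12\iint_{\mathbb R^{2n}\setminus(B_1^c)^2}(u(x)-u(y))(v(x)-v(y))k_i(x,y)\,dx\,dy,$$
with $k_i$ symmetric, measurable, and $\lambda\le k_i(x,y)|x-y|^{n+2s_i}\le\Lambda$. For $s_i=1$ let $\mathcal E_i(u,v)=\int_{B_1}A_i(x)\nabla u\cdot\nabla v$, with $A_i$ symmetric, measurable, and $\lambda I\le A_i\le\Lambda I$.

**Theorem 8** ([CDS, Theorem 2.2]). *Let $f_i\in L^{q_i}(B_1)$, with $q_i\ge1$ and $q_i>n/(2s_i)$. Let $(u_1,u_2)$ minimize $\sum_i\big(\mathcal E_i(u_i,u_i)+\int_{B_1}f_iu_i\big)$ among finite energy pairs with given exterior values and $u_1\ge u_2$ in $B_1$. Then $u_i\in C^\alpha_{\rm loc}(B_1)$ and*
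$$\sum_i\|u_i\|_{C^\alpha(B_{1/2})}\le C\sum_i\big(\|u_i\|_{L^2_{s_i}}+\|f_i\|_{L^{q_i}(B_1)}\big),$$
*where $\alpha>0$ and $C$ depend only on $n,\lambda,\Lambda,s_i,q_i$.*

Call a finite energy function $v$ an *$i$-subsolution* in a ball $B\subset B_1$ if $\mathcal E_i(v,\zeta)\le\int|f_i|\zeta$ for all $0\le\zeta\in C_c^\infty(B)$. Call it an *$i$-supersolution* if $-v$ is an $i$-subsolution. We quote two results of linear De Giorgi–Nash–Moser theory, omitting the index $i$.

**(LB)** A subsolution in $B$ satisfies $\sup_{B'}v\le C(\|v\|_{L^2_s}+\|f\|_{L^q})$ for $B'\Subset B$.

**(WH)** There is $p>0$ such that a supersolution in $B_r(x_0)$ which is nonnegative in that ball satisfies
$$\Big(r^{-n}\!\int_{B_{r/2}(x_0)}\!v^p\Big)^{1/p}\le C\Big(\inf_{B_{r/4}(x_0)}v+r^{2s}\!\int_{B_r(x_0)^c}\frac{v_-(y)\,dy}{|y-x_0|^{n+2s}}+r^{2s-n/q}\|f\|_{L^q}\Big).$$
The integral on the right is absent if $s=1$.

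For $s=1$ see [GT, Theorems 8.17 and 8.18]. For $s<1$, (WH) is the weak Harnack inequality of [DK]. For $f=0$, (LB) is in [DKP, KKP]. The general case follows by subtracting the solution with right side $|f|$ and zero exterior values, which is bounded by $C\|f\|_{L^q}$ [LPPS].

*Proof of Theorem 8.* The idea is that the overlap $\sup u_2-\inf u_1$ decays on its own, and then controls both oscillations. Normalize the sum on the right of the estimate to be $1$.

**Step 1: truncations.** By minimality, $u_1$ is a $1$-supersolution and $u_2$ is a $2$-subsolution. Moreover, *if $u_2\le b$ in $B$, then $\max(u_1,b)$ is a $1$-subsolution in $B$.*

To see this, let $F(b)=0$ and $F'(t)=\min\{1,(t-b)_+/\tau\}$. For $0\le\zeta\in C_c^\infty(B)$ and small $\epsilon>0$, the pair $(u_1-\epsilon\zeta F'(u_1),u_2)$ is admissible. Convexity of $F$ and then minimality give
$$\mathcal E_1(F(u_1),\zeta)\le\mathcal E_1(u_1,\zeta F'(u_1))\le\int|f_1|\zeta .$$
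Now let $\tau\to0$. Symmetrically, if $u_1\ge b$ in $B$, then $\min(u_2,b)$ is a $2$-supersolution in $B$.

Apply (LB) to $u_2$ and then to $\max(u_1,C)$, and argue symmetrically from below. This gives $|u_i|\le C$ in $B_{3/4}$.

**Step 2: one inequality for three gaps.** Fix $x_0\in B_{1/2}$. For $k\ge1$ let $D_k=B_{4^{-k}}(x_0)$, and let $I_i^k$ and $S_i^k$ be the essential infimum and supremum of $u_i$ on $D_k$. Consider $g_k=S_j^k-I_i^k$ in three cases:

| $(i,j)$ | $U$ | $V$ | $e_k$ |
|---|---|---|---|
| $(1,2)$ | $u_1$ | $u_2$ | $0$ |
| $(1,1)$ | $u_1$ | $\max(u_1,S_2^k)$ | $(S_2^k-I_1^k)_+$ |
| $(2,2)$ | $\min(u_2,I_1^k)$ | $u_2$ | $(S_2^k-I_1^k)_+$ |

In each case $U-I_i^k$ and $S_j^k-V$ are nonnegative supersolutions in $D_k$, for the indices $i$ and $j$ respectively. Their infima on $D_{k+1}$ are at most $g_k-g_{k+1}$. Their negative parts are $(I_i^k-u_i)_+$ and $(u_j-S_j^k)_+$, and these are at most $g_l-g_{k+1}$ on $D_l$ for $l\le k$.

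The sum of the two functions is at least $g_k-e_k$ in $D_k$. So one of them is at least $(g_k-e_k)/2$ on half of $B_{4^{-k}/2}(x_0)$. With $\gamma=\min_i(2s_i-n/q_i)$, (WH) gives
$$g_k\le C\sum_{l=1}^k4^{-\gamma(k-l)}(g_l-g_{k+1})+C4^{-\gamma k}+e_k.\tag{9}$$

**Step 3: decay.** Fix $\alpha\in(0,\min\{\gamma,1\})$ so small that $C\sum_{l\ge0}4^{-\gamma l}(4^{\alpha(l+1)}-1)\le\frac12$. Suppose $e_k\le A4^{-\alpha k}$ for all $k$. We claim that $g_k\le M4^{-\alpha k}$ for a large $M=M(A)$.

This holds for $k=1$ by Step 1. Suppose it first fails at $k+1$. Then $g_k\ge g_{k+1}>M4^{-\alpha(k+1)}$. Dividing (9) by $M4^{-\alpha(k+1)}$ gives $1\le\frac12+4(C+A)/M$, which is false for large $M$.

In the first case $A=0$, so $S_2^k-I_1^k\le C4^{-\alpha k}$. This is the bound on $e_k$ needed in the other two cases. They give $\operatorname{osc}_{D_k}u_i\le C4^{-\alpha k}$, which is the estimate. The same argument works on any compact subset of $B_1$. ∎
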